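\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Hierarchical Voting\\ with\\ Any Number of Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galam's model of bottom-up voting is studied for any number of parties, any cell size $r\ge3$ and any rule for breaking ties. We prove that the only stable fixed points are the one-party states. If cells are large, or if only a small fraction of seats is put to a vote at each level, almost every initial support leads to absolute power for one party. These conditions cannot simply be dropped. For every $r\ge 3$ and sufficiently many parties, we construct a tie rule with a stable cycle along which every party stays small. The expectation that voting flows towards fixed points for any number of parties is therefore false.
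\end{abstract}

\section{Fixing the scope}

A renormalization argument is useful when its conclusions survive changes in the microscopic details. In voting, two such details are the number of parties and the way ties are settled. They are known to affect who wins. Here we ask whether they can affect a more basic conclusion, namely that somebody ends up with all the power.

Our statements are theorems about a model in which voters are independent and each cell elects one of its most numerous parties. No simulation is used, and no claim is made about actual institutions.

\section{From two parties to many}

In Galam's model [1,2], cells of $r$ persons elect representatives, who form new cells, and so on. With two parties, an unstable fixed point separates two states of absolute power. It lies at $50\%$ for $r=3$, and near $77\%$ for $r=4$ when ties go to the incumbent. A linearization indicates that the window of undecided initial supports shrinks exponentially with the number of levels. After one three-party example, Ref.~[1] asserts without proof that the flow towards fixed points carries over to any number of parties. The assertion is repeated in the review [3].

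Lanchier and Taylor [4] gave a rigorous study of the two-party model. Gekle, Peliti and Galam [5] and Galam [6] treated three parties in cells of three, with arbitrary tie probabilities. They found that only one-party states are stable, and that a very small party can win. More parties or larger cells have been studied with rules that treat all parties alike, in physics [7,8] and in distributed computing [9,10]. Such rules preserve the ranking of the parties, which biased rules do not. Cheon [8] names other tie rules as an open direction, and obtains oscillations in [11] by adding a new kind of agent. We know of no earlier stability theorem for arbitrary ties beyond two parties, or three parties with $r=3$.

Let there be $q\ge2$ parties and let $r\ge3$. A cell has a composition $K=(K_1,\dots,K_q)$ with $\sum K_j=r$. A \emph{tie rule} gives the probability $w_i(K)$ that this cell elects party $i$. We require only that $\sum_iw_i(K)=1$ and that $w_i(K)=0$ unless $K_i=\max_jK_j$. All the rules of [1,5] are of this form. The voting function is
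\begin{equation}
F_i(p)=\sum_K\frac{r!}{K_1!\cdots K_q!}\,p_1^{K_1}\cdots p_q^{K_q}\,w_i(K).
\end{equation}
The shares at level $n$ obey $p(n+1)=F(p(n))$. They lie in a simplex whose faces are invariant and whose vertices are the one-party states. We write $DF$ for the derivative on the tangent space $\{\sum v_i=0\}$. Volume means Lebesgue measure on the simplex.

Section 3 proves an inequality valid for all $q$, $r$ and $w$. Section 4 deduces that no fixed sharing of power is stable. Section 5 gives the complete flow for large cells, and Section 6 the shrinking of the undecided window under gradual voting. Section 7 disproves the general assertion of [1].

\section{The key inequality}

Let $N$ be the composition of $r-1$ independent voters. Put $s_i=w_i(N+e_i)$, the chance that $i$ wins if the last voter supports it. From Eq.~(1),
\begin{equation}
G_i:=\frac{F_i}{p_i}=r\,\E\frac{s_i}{N_i+1},\qquad
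\tr DF=r\,\E\Big[\sum_is_i-1\Big].
\end{equation}
The second identity holds because $\partial F_i/\partial p_i=r\E s_i$ and each column of the $q\times q$ Jacobian sums to $r$. Each $G_i$ is a polynomial with values in $[0,r]$ on the simplex.

The next lemma plays the part that the Moore--Shannon inequality [12] plays for two parties.

\begin{lemma}
Suppose that $p$ is not a vertex, and label the parties so that $p_1$ is a largest share. Then, for every tie rule,
\begin{equation}
\tr DF(p)>\sum_{i\ge2}G_i(p).
\end{equation}
\end{lemma}

\begin{proof}
Say that $i$ \emph{leads} if $N_i=\max_jN_j$. In that case $s_i=1$. For $i\ge2$ define a credit
\[
a_i=\begin{cases}
1&\text{if $i$ and $1$ both lead},\\
1/2&\text{if $i$ is one of several leaders and $1$ is not},\\
s_1&\text{if $i$ is the only leader},\\
s_iN_i/(N_i+1)&\text{if $i$ does not lead}.
\end{cases}
\]
If $L$ of the parties $i\ge2$ lead, their credits add up to at most $s_1+L-1$. Hence
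\[
\sum_is_i-1-\sum_{i\ge2}\frac{s_i}{N_i+1}\ \ge\
\sum_{i\ge2}\Big(a_i-\frac{\mathbf 1\{i\text{ leads}\}}{N_i+1}\Big).
\]
By Eq.~(2), it suffices to show that each term on the right has nonnegative mean and that one has positive mean.

Fix $i\ge2$ and condition on the counts of all parties other than $1$ and $i$. Let $\mu$ be their maximum, or $0$ if there are none, and let $m=N_1+N_i$. Then $N_i$ is binomial with $m$ trials and parameter $p_i/(p_1+p_i)\le1/2$. Call its probabilities $b_k$. Party $i$ leads exactly when $N_i\ge t$, where $t=\max(\lceil m/2\rceil,\mu)\ge1$. We must compare its mean credit with the cost
\[
C=\sum_{k\ge t}\frac{b_k}{k+1}.
\]
If $b_t=0$ the cost is zero, so assume $b_t>0$. For $t\le k\le m$ we have $b_{k+1}\le b_k(m-k)/(k+1)\le b_k$.

If $m=2t$, then $C\le b_t\sum_{j=0}^t(t+j+1)^{-1}<b_t$. The value $N_i=t$ has credit $1$, which more than covers the cost.

If $m\le2t-1$, then $b_{t+j}\le b_t(t-j)/t$ for $0\le j<t$. Thus
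\begin{equation}
C\le b_t\sum_{j=0}^{t-1}\frac{t-j}{t(t+j+1)}\le\frac{b_t}2,
\end{equation}
and the last inequality is strict for $t\ge2$. There are two subcases.

If $\mu=t$, the value $N_i=t$ has credit $1/2$, which covers the cost.

If $\mu<t$, then $m=2t-1$. Also $t\ge2$, since $t=1$ would give $r-1=1$. In the full cell with $K_1=K_i=t$, only $1$ and $i$ are tied. Let $\alpha$ be the probability that $1$ wins it. The value $N_i=t$ has credit $\alpha$, and the value $N_i=t-1$ has credit $(1-\alpha)(t-1)/t\ge(1-\alpha)/2$. Since $b_{t-1}\ge b_t$, the mean credit is at least $b_t/2>C$.

Finally choose $i\ge2$ with $p_i>0$. The event $\mu=0$ has positive probability. On it $b_t>0$ and one of the two strict cases applies.
\end{proof}

\section{No stable sharing}

A party with share $1-y$ can lose a cell only if at least two members oppose it. Therefore
\begin{equation}
1-F_i\le\binom r2y^2\le\frac y2\qquad\text{when } y=1-p_i\le r^{-2},
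\end{equation}
and every vertex attracts. No other fixed point does.

\begin{theorem}
Let $q\ge2$, $r\ge3$ and the tie rule be arbitrary. At every fixed point other than a vertex, $DF$ has an eigenvalue with real part greater than $1$. The initial supports whose orbits converge to such fixed points form a set of zero volume.
\end{theorem}

\begin{proof}
Restrict $F$ to the face of the $k\ge2$ parties present at the fixed point. There all $G_i$ equal $1$. By Lemma 1, the $k-1$ eigenvalues along the face have sum greater than $k-1$. This proves the first claim.

The second claim follows a standard scheme, see for instance [13]. We first show that preimages of null sets are null. Among the monomials of $F_i$, take the one for which $(K_q,\dots,K_1)$ is lexicographically least. It has $K_i\ge1$. It has $K_j=0$ for $j>i$, because $p_i^r$ occurs in $F_i$. This monomial dominates when $p_j$ is proportional to $x^{(r+1)^j}$ and $x\to0$. The matrix $\partial\ln F_i/\partial\ln p_j$ then tends to a triangular matrix with positive diagonal. Hence $\det DF$ is a nonzero polynomial, and $F$ is a local diffeomorphism outside a null set.

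At an unstable fixed point, split the tangent space as $E^u\oplus E^{cs}$ according to whether the eigenvalues have modulus above $1$ or not. In suitable norms, $DF$ stretches $E^u$ by at least $\beta$ and $E^{cs}$ by at most $\alpha$, with $1<\alpha<\beta$. Take two points in a small ball whose difference $v$ satisfies $|v^u|>|v^{cs}|$. Their images satisfy the same inequality, and $|v^u|$ grows by a fixed factor greater than $1$. So the points whose orbits stay in the ball lie on a Lipschitz graph over $E^{cs}$, which is null.

Countably many such balls cover all the unstable fixed points. An orbit converging to one of these points eventually stays in one ball. It therefore starts in a countable union of null sets.
\end{proof}

For almost every initial support, then, a hierarchy that settles at all settles on absolute power. It remains to decide whether it settles.

\section{Large voting cells}

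\begin{theorem}
For each $q$ there is $r_0(q)$ such that the following holds for all $r\ge r_0(q)$ and all tie rules. There are exactly $2^q-1$ fixed points, one for each nonempty set of parties present. Every orbit converges to one of them, and almost every orbit converges to a vertex.
\end{theorem}

\begin{proof}
Let $j$ be a largest party, so that $p_j\ge1/q$. If $p_i\le1/(2q)$, Eq.~(2) and Hoeffding's inequality give
\[
G_i\le r\Pr(N_j-N_i\le1)\le1/2
\]
for large $r$. A party that falls to $1/(2q)$ is thus at least halved at every later level. Hoeffding's inequality also gives $F_i\le e^{-r(p_j-p_i)^2/2}$. So a party falls to $1/(2q)$ in one step if $p_j-p_i\ge c/\sqrt r$, where $c=\sqrt{2\ln 2q}$.

Given an orbit, let $A$ be the set of parties that always stay above $1/(2q)$. The other shares tend to zero, so $A$ is nonempty. All limit points of the orbit lie in the convex set
\[
B_A=\{p:\ p_i=0\text{ for }i\notin A,\quad |p_i-p_j|\le c/\sqrt r\text{ for }i,j\in A\}.
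\]
If $|A|=1$, the orbit converges to a vertex. Otherwise we work on the face $A$, with centre $o$. We claim that there is $\gamma>0$ such that
\begin{equation}
v\cdot DF(p)v\ge\gamma\sqrt r\,|v|^2
\end{equation}
for large $r$, all tie rules, all $p\in B_A$ and all $v$ tangent to the face.

Let $W$ be the winner of a cell $K$, and put $Z=(K-rp)/\sqrt r$. Differentiating Eq.~(1) gives
\[
r^{-1/2}\,v\cdot DF(p)v=\E\Big[v_W\sum_{j\in A}v_jZ_j/p_j\Big].
\]
Take any sequence of rules, points and unit vectors with $r\to\infty$. Pass to a subsequence along which $v$ converges and $\sqrt r(p-o)\to x$. Then $Z$ tends in law to an isotropic Gaussian on the tangent space, with bounded second moments. Ties have probability zero in the limit. The right side therefore tends to $|A|\,\E[v_W\,(v\cdot Z)]$, where $W$ now maximizes $x_j+Z_j$.

Write $Z=\zeta v+Z^\perp$, with $\zeta=v\cdot Z$ centred and independent of $Z^\perp$. Then $v_W$ is the slope of the convex function $\zeta\mapsto\max_j(x_j+Z_j^\perp+\zeta v_j)$. It is nondecreasing and nonconstant in $\zeta$, so $\E[v_W\zeta]>0$. As the sequence was arbitrary, Eq.~(6) follows.

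For large $r$, Eq.~(6) shows that $F$ at least doubles distances within $B_A$. The limit set of the orbit is bounded and mapped into itself, so it is a single fixed point. A fixed point whose set of parties is $A$ must lie in $B_A$, and so it is unique.

For existence, the same Gaussian limit gives $F(o)-o\to0$, uniformly in the rule. The sphere $|p-o|=c/(2\sqrt r)$ lies in $B_A$. On it Eq.~(6) gives $(F(p)-p)\cdot(p-o)>0$ for large $r$. Brouwer's theorem yields a fixed point inside. The last claim follows from Theorem 1.
\end{proof}

The critical threshold of [1] thus becomes a closed set of zero volume, which separates $q$ open basins of absolute power.

\section{The shrinking window}

We return to arbitrary $q$ and $r$ and make the voting gradual. Each seat is filled by a vote with probability $\epsilon$, and otherwise by drawing lots within the cell. The voting function becomes $F_\epsilon(p)=(1-\epsilon)p+\epsilon F(p)$.

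By Eq.~(5), a party whose share reaches $1-r^{-2}$ goes on to absolute power. Let $U_n$ be the set of initial supports for which no share exceeds this value at level $n$.

\begin{theorem}
For all $q\ge2$ and $r\ge3$ there are $\epsilon_0,c,C>0$ such that
\begin{equation}
\operatorname{vol}(U_n)\le Ce^{-c\epsilon n}\qquad(0<\epsilon\le\epsilon_0).
\end{equation}
The tie rule is arbitrary and may change from level to level. In particular, almost every initial support leads to a vertex. The same conclusion holds for the flow $\dot p=F(p)-p$.
\end{theorem}

\begin{proof}
Volume arguments are familiar in game dynamics [14,15]. Lemma 1 tells us which density to use here:
\[
\psi(p)=\frac{\max_ip_i}{p_1\cdots p_q}\ge1 .
\]
By compactness, the two sides of Eq.~(3) differ by at least some $\gamma>0$, for all tie rules and all $p$ with $\max p_i\le1-r^{-2}$. At an interior point of this set where $p_1$ is largest,
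\[
\frac{\psi(F_\epsilon(p))}{\psi(p)}\det DF_\epsilon
\ \ge\ \frac{1+\epsilon(\tr DF-q+1)+O(\epsilon^2)}{\prod_{i\ge2}\big(1+\epsilon(G_i-1)\big)}
\ \ge\ e^{\gamma\epsilon/2}
\]
for small $\epsilon$. Also $F_\epsilon$ is injective for small $\epsilon$, since $DF$ is uniformly bounded.

Let $B$ be the part of $U_n$ where all shares are at least $e^{-\epsilon n}$. Its orbits satisfy $\max p_i\le1-r^{-2}$ up to level $n$. Its image at level $n$ therefore has $\psi$-mass at least $e^{\gamma\epsilon n/2}\operatorname{vol}(B)$.

At each level a share is multiplied by at least $1-\epsilon\ge e^{-2\epsilon}$. So the image lies in $\{\min p_i\ge e^{-3\epsilon n}\}$. Where $p_1$ is largest we have $\psi\,dp=\prod_{i\ge2}dp_i/p_i$, so this set has $\psi$-mass at most $q(3\epsilon n)^{q-1}$. Hence
\[
\operatorname{vol}(U_n)\le qe^{-\epsilon n}+q(3\epsilon n)^{q-1}e^{-\gamma\epsilon n/2},
\]
which gives Eq.~(7).

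A solution of $\dot p=F(p)-p$ that does not tend to a vertex has $\max p_i(t)<1-r^{-2}$ for all $t$. Since Euler's scheme converges, its initial point lies in $U_n$ for $\epsilon=t/n$ and all large $n$. By Fatou's lemma, these initial points have volume at most $Ce^{-ct}$ for every $t$.
\end{proof}

Eq.~(7) is a rigorous many-party counterpart of the window estimate of [1].

\section{The way out}

Theorems 1--3 suggest that the original hierarchy, with $\epsilon=1$, almost always ends in absolute power. This is false, even for cells of three.

\begin{theorem}
Let $r\ge3$. For every sufficiently large odd $m$ there is a tie rule for $q=6m$ parties such that $F$ has a linearly stable periodic orbit, of period greater than one, on which every share lies strictly between $0$ and $3/q$. Stable cycles also exist for every sufficiently large $q$, and they persist under small changes of the tie rule.
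\end{theorem}

Linearly stable means that all multipliers have modulus below $1$. The cycle therefore attracts an open set of initial supports.

We group the parties into three blocs whose sizes rotate slowly and serve as a clock. Each bloc has two wings of $m$ parties. Differences within a wing are at worst weakly unstable. The difference between the two wings is strongly damped while the bloc is large, and mildly amplified while it is small. A small coupling will spread the damping over all directions.

The constants are chosen in the order $\theta,h,\kappa,m,T$. Set
\[
\theta=1-e^{-36r^2},\qquad \varphi(x)=1-\theta x^2+\tfrac12x(1-x).
\]
On $[0,1]$ we have $1-\theta\le\varphi\le9/8$. On $(0,1]$ the function $\varphi-1$ has a single zero, which is simple, at $x_\theta=1/(1+2\theta)$.

\subsection*{The clock}

Let $P=(P_1,P_2,P_3)$, with $\sum P_a=1$, be the bloc shares. Indices are taken modulo 3.

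\begin{lemma}
There is a vector field $V$, with $\sum V_a=0$ and each $V_a/P_a$ a polynomial of degree at most two, that has an interior closed orbit $\Gamma$ of period $\tau$ with the following properties.

(i) For each $a$, the function $\ln\varphi(P_a)$ has exactly two zeros on $\Gamma$, both simple, and its time average is below $-3r^2$.

(ii) For each large integer $T$ there is $\epsilon$, with $T\epsilon\to\tau$, such that $f(P)=P+\epsilon V(P)$ has a linearly stable orbit of period $T$. As $T\to\infty$, this orbit follows one turn of $\Gamma$ with uniformly vanishing error.
\end{lemma}

\begin{proof}
The rock--paper--scissors field $Y_a=P_a(P_{a+1}-P_{a-1})$ conserves $H=P_1P_2P_3$. Its level curves $H=h$, $0<h<1/27$, are closed orbits. Write $\langle\cdot\rangle$ for the time average along them. Put $l=(2,\frac12,\frac12)$, $\ell=l\cdot P$ and
\[
I_1(h)=\Big\langle\frac{1-\ell}{\ell}\Big\rangle,\qquad
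I_2(h)=\Big\langle\frac{3|P|^2-1}{\ell}\Big\rangle,\qquad
\omega=\frac{I_2}{I_1}.
\]
Cyclic symmetry gives $\langle\ell\rangle=1$, so $I_1=\langle(\ell-1)^2/\ell\rangle>0$.

As $h\to0$, the time is spent equally near the three corners. Then $I_1\to1/2$, $I_2\to3$ and $\omega\to6$. As $h\to1/27$, the orbit is asymptotically a circle of small radius $x$, traversed uniformly. Then $I_1\sim3x^2/4$, $I_2\sim3x^2$ and $\omega\to4$. Since $\omega$ is analytic and nonconstant, there are arbitrarily small $h$ with $\omega'(h)\ne0$.

Under the field $\ell Y$, the fractions of time near the corners tend to $\frac19,\frac49,\frac49$ as $h\to0$. The average of $\ln\varphi(P_a)$ thus has a limit at most $\frac19\ln(1-\theta)=-4r^2$. For $h<x_\theta(1-x_\theta)^2/4$, the curve meets $P_a=x_\theta$ at exactly two points. Both have $P_{a+1}\ne P_{a-1}$, so the crossings are transverse. We can therefore fix $h$ with $\omega'(h)\ne0$ such that (i) holds for $\ell Y$ on $H=h$. Define
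\begin{equation}
V_a=\ell Y_a+\kappa P_a\Big[|P|^2-P_a-\frac{\omega(h)}3(l_a-\ell)\Big].
\end{equation}
Along $V$ we have $d\ln H/dt=\kappa[3|P|^2-1-\omega(h)(1-\ell)]$. Over one turn from level $h'$, the change in $\ln H$ is a positive multiple of $\kappa[\omega(h')-\omega(h)]$, plus $O(\kappa^2)$. Take $\kappa$ small with $\kappa\omega'(h)<0$. The implicit function theorem gives a closed orbit $\Gamma$ near $H=h$, with nontrivial multiplier $\mu\in(0,1)$. This is the classical Poincar\'e--Pontryagin argument. Property (i) persists.

Next we show that $f^T$ has finitely many fixed points when $\epsilon\ne0$. On complex directions $Q$ with $\sum Q_a=0$, the cubic part of $V_a$ is
\[
Q_a\Big[\tfrac32Q_1(Q_{a+1}-Q_{a-1})+\kappa\sum_bQ_b^2\Big].
\]
Suppose that it vanishes for all $a$, with $Q\ne0$. If no $Q_a$ is zero, adding the brackets gives $\sum Q_b^2=0$. Then $Q_1=Q_2=Q_3$, which is impossible. Otherwise we can scale $Q$ to a permutation of $(1,-1,0)$. A bracket with $Q_a\neq0$ then equals $2\kappa$ or $2\kappa\pm\frac32$, which is not zero. Hence $f$ at least doubles the norm of every sufficiently large complex point. The fixed points of $f^T$ form a bounded complex algebraic set, which is finite.

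Now put $\Phi_T(P,\sigma)=(\mathrm{id}+\frac\sigma TV)^T(P)$. This Euler scheme converges, with its derivatives, to the time-$\sigma$ flow of $V$. Near $\Gamma$ use the time $s$ along $\Gamma$ and a transverse coordinate $y$. For the flow, at $y=0$ and $\sigma=\tau$,
\[
D\Phi-I=\begin{pmatrix}0&*\\0&\mu-1\end{pmatrix},\qquad
\partial_\sigma\Phi=\begin{pmatrix}1\\0\end{pmatrix}.
\]
For large $T$, the implicit function theorem gives smooth periodic functions $y_T(s)\to0$ and $\sigma_T(s)\to\tau$ such that $(s,y_T(s))$ is fixed by $\Phi_T(\cdot,\sigma_T(s))$. By the finiteness just shown, $\sigma_T$ is not constant. Choose $s$ with $\sigma_T'(s)>0$.

Differentiating in $s$ gives $(D\Phi_T-I)(1,y_T')^{\mathsf T}=-\sigma_T'\,\partial_\sigma\Phi_T$. Hence
\[
\det(D\Phi_T-I)=\sigma_T'\,\big(1-\mu+o(1)\big)>0 .
\]
The two multipliers are real, one near $\mu$ and one near $1$. The sign of the determinant forces the second to be below $1$. Taking $\epsilon=\sigma_T(s)/T$ proves (ii).
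\end{proof}

\subsection*{The tie rule}

Each party $i$ belongs to a bloc and to a wing $\xi_i=\pm1$ of that bloc. For $i$ in bloc $a$, write
\begin{equation}
p_i=\frac{P_a}{2m}(1+\xi_iu_a+z_i),
\end{equation}
where the $z_i$ sum to zero in each wing.

We first define a lottery among three seats that depends only on their blocs and wings. Using $\sum P_a=1$, write $V_a=3P_a\sum_{b,c}v(a;b,c)P_bP_c$ with $v$ symmetric in $b,c$. Since $\sum V_a=0$, we have $v(a;b,c)+v(b;c,a)+v(c;a,b)=0$. A seat of bloc $a$ facing seats of blocs $b$ and $c$ gets probability $\frac13+\epsilon v(a;b,c)$, with two corrections.
\begin{itemize}
\item If all three seats are in one bloc, a seat of wing $\xi$ facing wings $\xi',\xi''$ gets an extra $\frac\theta6(2\xi'\xi''-\xi\xi'-\xi\xi'')$.
\item If exactly two seats share a bloc, with wings $\xi,\xi'$, each gets an extra $\xi\xi'/12$. The third gets an extra $-\xi\xi'/6$.
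\end{itemize}
The three probabilities sum to one and exceed $(1-\theta)/4$ for small $\epsilon$. For $r$ seats, choose three uniformly and apply this lottery. Seat $s$ then has a probability $\pi_s\ge2\eta$, where $\eta=3(1-\theta)/(8r)$.

We now realize this lottery by a tie rule. In a cell where some party is repeated, elect a uniformly chosen seat among those held by the most numerous parties. Given the blocs and wings of the seats, draw their parties independently and uniformly within the wings. Let $\beta\le r^2/(2m)$ be the probability of a repetition. Let $\beta_s$ be the probability that there is a repetition and seat $s$ is elected. A cell of $r$ different parties is a full tie. In it, elect seat $s$ with probability
\[
\frac{\pi_s-\beta_s}{1-\beta}.
\]
These numbers sum to one and are at least $\eta$ for large $m$. They do not depend on how the seats are numbered, so they define a tie rule.

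The rule is invariant under permutations within each wing, so the set $z=0$ is invariant. On it, given the blocs and wings, seat $s$ is elected with probability exactly $\pi_s$. Averaging the three-seat lottery gives $P'=f(P)+O(|u|^2)$ and $u_a'=\lambda_au_a+O(|u|^3)$, where
\begin{equation}
\lambda_a=1+\frac{-\theta P_a^3+\frac12P_a^2(1-P_a)}{f_a(P)}\ \longrightarrow\ \varphi(P_a)\qquad(\epsilon\to0).
\end{equation}
In particular the orbit of Lemma 2, with $u=z=0$, is a periodic orbit of $F$.

Consider the linearization at $u=z=0$. By permutation symmetry, $z$ decouples from $(P,u)$ and is multiplied by a scalar in each wing. By the symmetry $\xi\to-\xi$, both wings of bloc $a$ have the same scalar $d_a$. For distinct $i,j$ in one wing,
\[
d_a=J_{ii}-J_{ij},\qquad J_{ij}=\frac{\partial\ln F_i}{\partial\ln p_j}=\E[K_j\mid i\text{ wins}].
\]
A winner has $K_i\ge1$. Hence $0\le J_{ii}-1\le\binom r2p_i^2/F_i$ and $0\le J_{ij}\le r(r-1)p_i^2/F_i$. As $p_i\le1/(2m)$, and $F_i\ge p_i/2$ for small $\epsilon$,
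\begin{equation}
|d_a-1|\le r^2/m .
\end{equation}
At $\epsilon=0$ we have $F_i=p_i$ at these points, so $d_a$ is then a polynomial $d_a^0(P)$ of degree below $r$. All norms on such polynomials are equivalent. Thus Eq.~(11) gives $d_a^0\to1$ in $C^1$ as $m\to\infty$.

Finally we add the coupling. For each bloc $a$, take a small matrix $R$ indexed by its parties, with zero diagonal and zero row and column sums. Consider a cell of $r$ different parties, with $i$ and $j$ from bloc $a$ and the rest from bloc $a+1$. Add $R_{ij}$ to the probability of $i$ and $R_{ji}$ to that of $j$. Subtract $R_{ij}+R_{ji}$ in equal parts from the rest.

This adds $r!\,\mathcal E\,p_i\sum_jR_{ij}p_j$ to $F_i$, where $\mathcal E$ is the elementary symmetric polynomial of degree $r-2$ in the shares of bloc $a+1$. The changes in bloc $a+1$ are multiples of $\sum R_{ij}p_ip_j$, which is of second order in $(u,z)$. So the periodic orbit is unchanged.

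Along the orbit the derivative is block diagonal. One block is $Df$, which is stable over a period by Lemma 2. Each bloc contributes another block, acting on its vector $u\xi+z$ at step $t$ as
\begin{equation}
L_t(u\xi+z)=\lambda_tu\xi+d_tz+g_tR(u\xi+z),\qquad
g_t=\frac{r!\,\mathcal E P_a^2}{2mf_a}>0 .
\end{equation}
It remains to choose $R$, separately for each bloc, so that $L_{T-1}\cdots L_0$ has spectral radius below $1$.

\subsection*{Spreading the damping}

Small perturbations can equalize the multipliers of a long periodic orbit when no direction dominates [16]. Those results allow a different perturbation at each step, whereas we have only one matrix $R$. We combine their idea with rank-one pole placement from control theory [17].

Fix a bloc and rescale the period of $\Gamma$ to $1$. As $T\to\infty$, the ratios $\rho_t=\lambda_t/d_t$ and $k_t=g_t/d_t$ approach positive smooth functions $\rho(t/T)$ and $k(t/T)$ uniformly. Here $\rho=\varphi(P_a)/d_a^0$.

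Fix $m$ odd and large. By Lemma 2(i) and the $C^1$ bound, $\ln\rho$ is positive on one arc $(s_1,s_2)$ and negative outside its closure. Moreover
\[
A:=\int_{s_1}^{s_2}\ln\rho\in(0,1),\qquad \int_0^1\ln\rho<-2 .
\]
Multipliers do not depend on where the period starts. We place the start so that the integrals of $\ln\rho$ over $[0,s_1]$ and $[s_2,1]$ are both below $-A$. Define $\nu>0$ by
\begin{equation}
\nu^{-2}=\sum_{0\le s<t<T}k_sk_t\,\rho_{s+1}\cdots\rho_{t-1}=e^{AT+o(T)} .
\end{equation}

Let $\mathcal Z$ be the space of the vectors $z$ of this bloc, of dimension $D=2m-2$. In each wing, let $S$ be a multiple of $C-C^{-1}$, where $C$ is the cyclic shift. Since $m$ is odd, the eigenvalues $2\mathrm i\sin(2\pi j/m)$, $0<j<m$, are distinct and nonzero. We can thus choose the two multiples so that $E=\exp(S\int_0^1k)$ has distinct eigenvalues $x_1,\dots,x_D$ on $\mathcal Z$. Put
\[
E_1=\exp\Big(S\int_0^{s_1}k\Big),\qquad E_2=\exp\Big(S\int_{s_2}^1k\Big).
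\]
Fix $c\in\mathcal Z$ such that $c^{\mathsf T}E_1$ annihilates no eigenvector of $E$ in the complexification of $\mathcal Z$. For $b\in\mathcal Z$ take
\begin{equation}
R=\frac ST+\nu\Big(\frac{b\,\xi^{\mathsf T}}{2m}+\xi\,c^{\mathsf T}+B\Big).
\end{equation}
The matrix $B$ cancels the diagonal. In each wing it has the form $\Pi\operatorname{diag}(y)\Pi$, where $\Pi$ subtracts the mean over the wing. Its diagonal entries are $(1-2/m)y_i+m^{-2}\sum_jy_j$, so they can be prescribed freely. Thus $B$ is affine in $b$ and acts only within $\mathcal Z$. For bounded $b$ the entries of $R$ are $O(1/T)$, so the tie rule is valid for large $T$.

The map $L_t/d_t$ now reads
\[
u'=\rho_tu+\nu k_t\,c\cdot z,\qquad
z'=\Big(I+\frac{k_tS}T+\nu k_tB\Big)z+\nu k_t\,u\,b .
\]
Let $M$ be the product of these maps over one period. We claim that, uniformly for bounded $b$,
\begin{equation}
M\longrightarrow\begin{pmatrix}0&0\\0&E+E_2\,b\,c^{\mathsf T}E_1\end{pmatrix}\qquad(T\to\infty).
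\end{equation}
Expand $M$ as a sum over paths that occupy the component $u$ or $z$ at each time. The steps that stay in $z$ have norm $1+O(1/T)$ each, so together they contribute a bounded factor. Each switch contributes $O(\nu)$. The product of the $\rho_t$ over any set of times is at most $e^{AT+o(T)}$. There are four kinds of paths.
\begin{itemize}
\item Paths with three or more switches contribute at most $e^{AT+o(T)}\sum_{j\ge3}(O(T\nu))^j$. This tends to zero by Eq.~(13).
\item Paths with at most two switches that start or end in $u$ occupy $u$ only on an initial segment, a final segment, or both. By the choice of the start, their product of $\rho_t$ is at most $e^{o(T)}$. Those with a switch contribute $O(T^2\nu e^{o(T)})\to0$. The one without a switch contributes $\prod\rho_t\to0$.
\item The path that stays in $z$ contributes $E+o(1)$.
\item The remaining paths leave $z$ at a step $s$ and return at a step $t$. Their scalar weights $\nu^2k_sk_t\rho_{s+1}\cdots\rho_{t-1}$ sum to one. They concentrate at $(s/T,t/T)=(s_1,s_2)$, because this interval uniquely maximizes the integral of $\ln\rho$. These paths contribute $E_2bc^{\mathsf T}E_1+o(1)$.
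\end{itemize}
This proves Eq.~(15).

In an eigenbasis of $E$, let $\tilde b_j$ and $\tilde c_j\ne0$ be the components of $E_2b$ and $c^{\mathsf T}E_1$. Then
\[
\det(xI-E-E_2bc^{\mathsf T}E_1)=\prod_j(x-x_j)-\sum_j\tilde b_j\tilde c_j\prod_{i\ne j}(x-x_i).
\]
This is affine in $b$, and evaluation at the $x_j$ shows that it is injective. By dimension it is a bijection from $\mathcal Z$ onto the real monic polynomials of degree $D$. Let $b^*$ be the vector that gives $x^D$.

Now send $b$ to the coefficients of $x,\dots,x^D$ in $\det(xI-M)$. On a closed ball around $b^*$, this continuous map converges uniformly to an affine bijection that vanishes at $b^*$. By Brouwer's theorem it has a zero in the ball for large $T$. For that choice of $b$,
\[
\det(xI-M)=x^{D+1}-\det M .
\]
All the eigenvalues of $M$ have the same modulus. The same is then true of its scalar multiple $L_{T-1}\cdots L_0$.

This modulus is fixed by the determinant. Eq.~(12) gives $\det L_t=\lambda_td_t^D(1+O(1/T))$. By Lemma 2(i) and Eq.~(11),
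\begin{equation}
\frac1T\ln\det(L_{T-1}\cdots L_0)\longrightarrow\int_0^1\big(\ln\varphi(P_a)+D\ln d_a^0\big)<-3r^2+2r^2<0 .
\end{equation}
So all multipliers lie inside the unit circle for large $T$, and the periodic orbit is linearly stable. Its shares $P_a/(2m)$ lie strictly between $0$ and $3/q$.

For any larger number of parties, add new parties that lose every tie involving an old one. A new party can then win only a cell in which new parties hold at least two seats. The new shares are therefore mapped to second-order quantities, and the cycle remains stable on its face. A linearly stable periodic orbit persists under small changes of the map. This completes the proof of Theorem 4. \qed

\section{What remains open}

For fixed $q$, large cells almost always produce absolute power. For fixed $r$, sufficiently many parties can avoid it. We have not located the boundary between these regimes, and our proofs give no useful numerical values for it. The least number of parties that allows a stable cycle with $r=3$ is unknown.

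The rule of Section 7 uses many parties, a long period and finely tuned probabilities. It shows that a general convergence theorem is impossible, but not that cycles are common. We do not know whether a deterministic rule, such as a fixed order of seniority among the parties, can produce a stable cycle.

\section{Conclusion}

The picture proposed in [1] has two parts. The first is that absolute power is the only stable resting state of the hierarchy. This holds for every number of parties, every cell size $r\ge3$ and every tie rule. The second is that the hierarchy comes to rest. This holds for large cells and, for almost every initial support, under gradual voting. In general it fails: with suitable agreements on ties, no party ever has more than a small chance of holding the top, however many levels there are.

\end{document}
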